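\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newcommand{\bs}{{\scriptstyle \blacksquare}}

\title{Independent sets in hypergraphs by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ajtai, Koml\'{o}s, Pintz, Spencer and Szemer\'{e}di showed that an $(r+1)$-uniform hypergraph with $n$ vertices, maximum degree $d$ and no cycle of length two, three or four has independence number at least $c_r ((\log d)/d)^{1/r} n$, where $c_r > 0$. Verstraete and Wilson gave a short proof of this bound which allows cycles of length four. We prove their theorem in about a page, by an induction on the number of vertices that uses no probability. The argument gives $c_r = 1/8$ for all $r$ and $d$, and $c_r = (1 - o(1))\, r^{1-1/r}/(r+1)$ as $d \rightarrow \infty$.
\end{abstract}

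\section{Introduction}

Hypergraphs in this paper are finite, and each of their edges has at least two vertices. A set of vertices of a hypergraph $H$ is {\em independent} if no edge lies inside it, and $\alpha(H)$ denotes the largest size of such a set. A {\em $k$-cycle}, where $k \geq 2$, is a cyclic sequence of $k$ distinct vertices alternating with $k$ distinct edges, in which each edge contains the two vertices next to it. Excluding 2-cycles gives the {\em linear} hypergraphs, excluding 3-cycles as well gives the {\em locally sparse} hypergraphs, and excluding all cycles of length at most four gives the {\em uncrowded} hypergraphs.

\medskip

Sharpening a theorem of Ajtai, Koml\'{o}s and Szemer\'{e}di~\cite{AKS}, Shearer~\cite{Sh} showed by a short induction that triangle-free graphs with $n$ vertices and average degree $d$ have independence number at least $(1 - o_d(1)) n (\log d)/d$. The analogue for an uncrowded $(r+1)$-uniform hypergraph $H$ with $n$ vertices and maximum degree $d$ is
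\begin{equation}\label{akpss}
\alpha(H) \geq c_r \cdot \Bigl(\frac{\log d}{d}\Bigr)^{\frac{1}{r}} \cdot n,
\end{equation}
where $c_r > 0$ depends only on $r$. Ajtai, Koml\'{o}s, Pintz, Spencer and Szemer\'{e}di~\cite{AKPSS} proved this by the semi-random method, and Duke, Lefmann and R\"{o}dl~\cite{DLR} extended it to linear hypergraphs when $r \geq 2$. Verstraete and Wilson~\cite{VW} found a direct proof of (\ref{akpss}) for locally sparse hypergraphs, in which a random independent set is weighted according to the sizes of all its shadows. For $r \geq 2$ their constant is
\begin{equation}\label{vwconstant}
c_r = (1 - o_d(1)) \frac{(r-1)^{1 - \frac{1}{r}}(2^r - 1)}{r^{2 + \frac{2}{r}} 2^r}.
\end{equation}

More recent proofs build on a random process of Martinsson and Steiner~\cite{MS}, which examines the vertices in order and changes the weights of later vertices after each choice. Dhawan~\cite{D} treats locally sparse hypergraphs by an entropy analysis, using upper and lower thresholds for the weights and equalizing coin flips. Dhawan, Li, Methuku, Vo and Yuan~\cite{DLMVY} obtain $c_r = (1 - o_d(1)) r^{-1/r}$ for uncrowded hypergraphs by a second moment analysis; see also~\cite{DMV,YZ1}. The simplest earlier proof we know for locally sparse hypergraphs is that of Yu and Zhang~\cite{YZ2}. They compare the process with a modified process for each target vertex, follow an auxiliary product for each edge ending at the target, and finish with a concavity estimate.

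\medskip

We give a proof that needs no random set or process. It maximizes one explicit function, takes one partial derivative, and removes an arbitrary vertex.

\begin{theorem}\label{main}
Let $r \geq 1$ and $d \geq 1$, and let $H$ be an $(r+1)$-uniform hypergraph with $n$ vertices, average degree at most $d$ and no 3-cycle. Then {\rm (\ref{akpss})} holds with $c_r = 1/8$. For fixed $r$ and $d \rightarrow \infty$, it holds with
\begin{equation}\label{constant}
c_r = (1 - o_d(1)) \cdot \frac{r}{r+1} \cdot r^{-\frac{1}{r}}.
\end{equation}
\end{theorem}

A locally sparse hypergraph of maximum degree $d$ meets these hypotheses, so Theorem~\ref{main} contains the main theorem of~\cite{VW}. The constant (\ref{constant}) exceeds (\ref{vwconstant}) for every $r \geq 2$. Its leading term is $\sqrt{2}/3$ for $r = 2$ and tends to $1$ as $r \rightarrow \infty$, whereas that of (\ref{vwconstant}) is asymptotic to $1/r$. The constant itself is not new, since it also follows by summing~\cite[Theorem 1.1]{YZ2} over all vertices. Moreover, the papers~\cite{D,DLMVY,YZ2} bound the probability that each individual vertex is chosen, which we do not attempt. Our contribution is the proof.

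\medskip

Several of its ingredients come from earlier work. An induction that either discards a vertex of large degree, or takes a vertex and deletes its neighbors, appears in~\cite{AKS}, and shrinking the edges through a chosen vertex is standard in greedy algorithms for hypergraphs. The two sums in our function (\ref{potential}) are the entropy and the edge weight tracked in Johansson's coloring method (see~\cite[Chapter 13]{MR}), which was adapted to hypergraphs in~\cite{FM,D}. We recall the idea of maximizing their difference over the vertex weights, and then bounding the loss on removing a neighborhood, from the work of OpenAI~\cite{O} on clique-free graphs, and we claim no credit for it. What we add is that in a hypergraph a single weighted degree pays for the edges of all sizes at once (Claim 2), and that with a lower cutoff on the weights any vertex will do.

\bigskip

{\bf Notation and terminology.} Logarithms are natural, and $o_d(1)$ is a quantity tending to zero as $d \rightarrow \infty$ with $r$ fixed. A hypergraph $G$ has vertex set $V(G)$ and edge set $E(G)$. For $S \subseteq V(G)$, we form $G - S$ by deleting $S$ and every edge that meets $S$, and we write $G - u$ for $G - \{u\}$. Given a weight $x_u$ for each vertex $u$, we put $x_S = \prod_{u \in S} x_u$.

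\section{A Potential Function on Vertex Weights}\label{intuition}

This section explains the idea, and nothing in it is needed for the formal proof. Keeping each vertex $u$ with probability $x_u$, and deleting a vertex from each surviving edge, shows that every hypergraph satisfies
\[ \alpha(H) \geq \sum_{u \in V(H)} x_u - \sum_{e \in E(H)} x_e. \]
Replace $x_u$ in the first sum by $x_u \log(1/x_u)$, and call the resulting expression $F$. If $H$ is as in Theorem~\ref{main} and all weights equal $p$, where $dp^r = \log(1/p)$, then $F$ has order $pn \log(1/p)$. The independent set we want has order $pn$. So it is enough to collect vertices one at a time, losing about $\log(1/p)$ from $F$ for each.

\medskip

When we take a vertex $v$, the edges through $v$ shrink, and each vertex forming an edge of size two with $v$ must be deleted. These neighbors can have total weight about $\log(1/p)$, so the first sum in $F$ can drop by about $\log^2(1/p)$, which is too much. However, deleting a neighbor $u$ also removes its edges from the second sum. If the weights maximize $F$, then this refunds all but at most $x_u$ of the term $x_u \log(1/x_u)$. In the absence of 3-cycles no edge is refunded twice, so the net loss is at most the total weight of the neighbors. This saves the required logarithm.

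\section{Proof of Theorem \ref{main}}

\subsection{Definition of parameters}

Fix $0 < p < 1$ and let $L = (1+p)\log(1/p)$. The function $(1+t)\log(1/t)$ has derivative $\log(1/t) - 1/t - 1 < 0$, so
\begin{equation}\label{monotone}
(1+t)\log(1/t) \leq L \qquad \mbox{for } p \leq t \leq 1.
\end{equation}
For a hypergraph $G$, not necessarily uniform, define
\begin{equation}\label{potential}
F(G,x) = \sum_{u \in V(G)} x_u \log\frac{1}{x_u} - \sum_{e \in E(G)} x_e
\qquad \mbox{and} \qquad
M(G) = \max_{x \in [p,1]^{V(G)}} F(G,x).
\end{equation}
The maximum exists by compactness, and $M(G) = 0$ if $G$ has no vertices. We bound $M(G)$ from above by $L\alpha(G)$ in Claim 3, and from below by taking all weights equal to $p$.

\subsection{The upper bound on $M(G)$}

Let $G$ have at least one vertex and no 3-cycle, and fix weights $x$ attaining $M(G)$. For a hypergraph $G'$ on a subset of $V(G)$, write $F(G')$ for the value of $F$ at these same weights. Thus $F(G) = M(G)$ and $F(G') \leq M(G')$. The {\em weighted degree} of a vertex $u$ is
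\[ D(u) = \sum_{e \in E(G) \,:\, u \in e} x_{e \setminus \{u\}}. \]

{\bf Claim 1.} For every $u \in V(G)$,
\begin{equation}\label{delete}
F(G) - F(G-u) = x_u \Bigl(\log\frac{1}{x_u} - D(u)\Bigr) \leq x_u.
\end{equation}

{\it Proof.} The equality collects the terms of $F$ that involve $u$. The inequality says that $\partial F/\partial x_u = \log(1/x_u) - 1 - D(u)$ is not positive. This is clear if $x_u = 1$, and otherwise it holds because increasing $x_u$ cannot increase $F$. $\bs$

\bigskip

Now pick any vertex $v$, and let $N = \{u : \{u,v\} \in E(G)\}$. Let $G_v$ be the hypergraph on $V(G) \setminus (N \cup \{v\})$ whose edges are the sets $e \setminus \{v\}$ with $e \in E(G - N)$. These sets have size at least two, because all edges of size two through $v$ meet $N$. A 3-cycle in $G_v$ would give one in $G$, so $G_v$ has none. If $I$ is independent in $G_v$, then $I \cup \{v\}$ is independent in $G - N$ and hence in $G$. Therefore
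\begin{equation}\label{gain}
\alpha(G_v) + 1 \leq \alpha(G).
\end{equation}

{\bf Claim 2.} We have $F(G) - F(G_v) \leq x_v \log(1/x_v) + D(v)$.

\medskip

{\it Proof.} No edge contains two vertices $u,w \in N$, since it would form a 3-cycle with $\{u,v\}$ and $\{v,w\}$. So each term of $F$ involves at most one vertex of $N$, and Claim 1 gives
\[ F(G) - F(G - N) = \sum_{u \in N} \bigl(F(G) - F(G-u)\bigr) \leq \sum_{u \in N} x_u = \sum_{e \ni v,\ |e| = 2} x_{e \setminus \{v\}}. \]
In passing from $G - N$ to $G_v$ we lose the vertex $v$, and each new edge has the form $e \setminus \{v\}$ with $v \in e \in E(G)$ and $|e| \geq 3$. Edges that disappear only increase $F$, so
\[ F(G - N) - F(G_v) \leq x_v \log\frac{1}{x_v} + \sum_{e \ni v,\ |e| \geq 3} x_{e \setminus \{v\}}. \]
Adding the two inequalities proves the claim. $\bs$

\bigskip

{\bf Claim 3.} Every hypergraph $G$ with no 3-cycle satisfies $M(G) \leq L \alpha(G)$.

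\medskip

{\it Proof.} We use induction on $|V(G)|$, both sides being zero when $G$ has no vertices. Take $x$ and $v$ as above. If $D(v) \geq \log(1/x_v)$, then the equality in (\ref{delete}) and the induction hypothesis give
\[ M(G) = F(G) \leq F(G - v) \leq L\alpha(G - v) \leq L\alpha(G). \]
If $D(v) < \log(1/x_v)$, then Claim 2, the induction hypothesis, (\ref{monotone}) and (\ref{gain}) give
\[ M(G) = F(G) \leq F(G_v) + (1 + x_v)\log\frac{1}{x_v} \leq L\alpha(G_v) + L \leq L\alpha(G). \quad \bs \]

\subsection{The lower bound on $M(G)$}

If $G$ is $(r+1)$-uniform with $n$ vertices and $m$ edges, then giving every vertex weight $p$ shows $M(G) \geq np\log(1/p) - mp^{r+1}$. When $G$ has no 3-cycle, Claim 3 therefore yields, for every $0 < p < 1$,
\begin{equation}\label{linearbound}
\alpha(G) \geq \frac{p}{1+p} \Bigl(n - \frac{mp^{r}}{\log(1/p)}\Bigr).
\end{equation}

\subsection{Proof of Theorem \ref{main}}\label{finish}

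Let $p$ be the unique solution in $(0,1)$ of $dp^r = \log(1/p)$. As $H$ has at most $dn/(r+1)$ edges, (\ref{linearbound}) gives
\begin{equation}\label{exact}
\alpha(H) \geq \frac{r}{r+1} \cdot \frac{p}{1+p} \cdot n.
\end{equation}
Put $z = r\log(1/p)$, so that $p^r = z/(rd)$ and $ze^z = rd$. As $d \rightarrow \infty$ we have $z = (1 + o_d(1))\log d$ and $p \rightarrow 0$, so (\ref{exact}) gives the constant (\ref{constant}). For every $d \geq 1$ we have $e^{2z} \geq ze^z \geq d$, and hence
\[ p^r \geq \frac{\log d}{2rd} \geq \frac{\log d}{2^r d}. \]
The right side of (\ref{exact}) is at least $pn/4$, so (\ref{akpss}) holds with $c_r = 1/8$. \qed

\section{Concluding remarks}

$\bullet$ A {\em triangle}, in the sense of Cooper and Mubayi~\cite{CM}, is a 3-cycle in which none of the three chosen vertices lies in all three edges. Our proof needs only that triangles are excluded, which is the setting of~\cite{YZ2}. At each step of the induction, before choosing $x$, discard every edge that properly contains another edge. This preserves $\alpha(G)$ and does not decrease $M(G)$. An edge containing two vertices $u,w \in N$ now avoids $v$, so the 3-cycle in the proof of Claim 2 is a triangle. Also, a triangle in $G_v$ gives a triangle in $G$. The rest of the proof is unchanged.

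\bigskip

$\bullet$ The right side of (\ref{linearbound}) is linear in $n$ and $m$, so the sampling argument of Duke, Lefmann and R\"{o}dl~\cite{DLR} can be carried out with expectations alone. Let $r \geq 2$, and let $H$ be a linear $(r+1)$-uniform hypergraph with $n$ vertices and large maximum degree $d$. A 3-cycle in $H$ spans $3r$ vertices. It is determined by a vertex, two edges through that vertex and one further vertex in each, so there are at most $r^2d^2n$ of them. Keep each vertex independently with probability $q = d^{-2/(3r-1)}/\log d$, and delete a vertex from each surviving 3-cycle. In expectation, the remaining induced hypergraph has at least $qn - r^2d^2q^{3r}n = (1 - o_d(1))qn$ vertices and at most $q^{r+1}dn/(r+1)$ edges. Take expectations in (\ref{linearbound}), choosing $p$ as in Section~\ref{finish} with $q^rd$ in place of $d$. Since $q^r d = d^{(r-1)/(3r-1) - o_d(1)}$, we get
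\[ \alpha(H) \geq (1 - o_d(1)) \cdot \frac{r}{r+1} \cdot \Bigl(\frac{r-1}{r(3r-1)}\Bigr)^{\frac{1}{r}} \cdot \Bigl(\frac{\log d}{d}\Bigr)^{\frac{1}{r}} \cdot n. \]
The leading constant tends to $1$ as $r \rightarrow \infty$, so this gives another proof of~\cite[Conjecture 1]{VW}. That conjecture was settled by Dhawan~\cite{D}, who also reports a concurrent proof with a better constant by Dhawan, Methuku and Vo.

\bigskip

$\bullet$ The constant (\ref{constant}) is smaller by a factor $r/(r+1)$ than the constants known for triangle-free graphs~\cite{Sh} and for uncrowded hypergraphs~\cite{DLMVY,DMV,YZ1}. One source of loss is that Claim 3 charges $L$ for every chosen vertex $v$, although $\log(1/x_v)$ may be much smaller. We do not know whether an equally short induction can remove this factor for $r \geq 2$.

\end{document}
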